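\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Os}{O^{*}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\TG}{\texttt{TABLEGEN}}
\newcommand{\Slow}{\texttt{Slow}}
\newcommand{\Trial}{\texttt{Trial}}
\newcommand{\Coin}{\texttt{Coin}}
\newcommand{\Est}{\texttt{Est}}
\title{Linear-time uniform generation of contingency tables\\ with moderate entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that generates an exactly uniform contingency table with specified marginals. Let $M$ be the sum of the entries and $\Delta$ the largest row or column sum. The expected running time is $O(M)$ whenever $\log M$ and all entries of Barvinok's typical table are at most $(M/\Delta)^c$, where $c>0$ is an absolute constant. Linear time was previously known for $5\Delta^4<M$. The new range contains all marginals with $\Delta^2\le(1-\delta)M$, for any fixed $\delta>0$. It also contains dense tables with irregular marginals, and tables whose entries grow as a small power of $M$.
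\end{abstract}

\section{Introduction and main results}

Let $s=(s_1,\dots,s_m)$ and $t=(t_1,\dots,t_n)$ be vectors of positive integers with a common sum $M$. A \emph{contingency table} with marginals $(s,t)$ is a matrix of nonnegative integers with row sums $s$ and column sums $t$. Write $s_{\max}$ and $t_{\max}$ for the largest components, and put $\Delta=\max\{s_{\max},t_{\max}\}$. We study when such a table can be generated, exactly uniformly, in expected time $O(M)$.

Polynomial-time samplers were long known only in special cases. Dyer, Kannan and Mount~\cite{DKM} treated sufficiently large marginals, and Cryan, Dyer, Goldberg, Jerrum and Martin~\cite{CDGJM} a fixed number of rows. Both of these samplers are approximate. Exact methods include the dynamic programme of Miller and Harrison~\cite{MH}, which is polynomial for bounded column sums. Arman, Gao and Wormald~\cite{AGW} used switchings to obtain an exact sampler with expected time $O(M)$ when $5\Delta^4<M$. To our knowledge this has remained the widest range for linear time. For the related problem of simple $d$-regular graphs on $n$ vertices, Riordan and Wormald~\cite{RW} recently reached linear time for $d=O(\sqrt n)$.

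Polynomial time for all marginals was obtained in 2026. The following result gives no linear bound, but we use it as a subroutine, called \Slow.

\begin{thm}[\cite{OAI}]\label{thm:slow}
There is an algorithm that, for arbitrary marginals, outputs an exactly uniform contingency table in expected time polynomial in $m$, $n$ and $\log M$.
\end{thm}

Our hypothesis concerns the \emph{typical table} of Barvinok~\cite{Bar}. For positive real marginals with equal totals, this is the unique matrix with those marginals whose entries have the form
\begin{equation}\label{eq:typ}
z_{ij}=\frac{x_iy_j}{1-x_iy_j},\qquad x_i,y_j>0,\quad x_iy_j<1 .
\end{equation}
Its entries are the means of the independent geometric variables that form the maximum entropy model for a random table. Let $\zeta=\zeta(s,t)$ be its largest entry. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For all marginals, algorithm \TG\ outputs an exactly uniform contingency table. Its expected running time is $O(M)$ when
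\begin{equation}\label{eq:hyp}
\max\{\zeta,\log M\}\le (M/\Delta)^c .
\end{equation}
\end{thm}

No lower bound on the marginals is needed, and no comparison between different rows, between different columns, or between $m$ and $n$. Here are some explicit cases.

\begin{cor}\label{cor:main}
Fix $\delta>0$ and assume $\Delta\le M^{1-\delta}$. Then \TG\ has expected running time $O(M)$ in each of the following cases:
\begin{itemize}
\item[(a)] $s_{\max}t_{\max}\le(1-\delta)M$;
\item[(b)] the column sums are equal, and $s_{\max}\le nM^{c\delta}$;
\item[(c)] the column sums form an arithmetic progression, and $s_{\max}=O(n)$.
\end{itemize}
\end{cor}

\begin{remark}
\begin{itemize}
\item[(a)] Case (a) replaces $5\Delta^4<M$ by $\Delta^2\le(1-\delta)M$. Beyond this point a single cell can absorb a positive fraction of its row: for $s=t=(\Delta,1,\dots,1)$ with $\Delta^2\sim(1+\delta)M$, the corner entry has order $\sqrt M$. See~\cite{Bar,DLP} for this kind of phase transition.
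\item[(b)] Arithmetic on integers of $O(\log M)$ bits has unit cost, as in~\cite{AGW}, and so does drawing such an integer uniformly. Longer arithmetic is charged in full. The output is the list of nonzero entries. Unlike~\cite{AGW}, we give no worst-case bound on space.
\item[(c)] Under~\eqref{eq:hyp}, \Slow\ is applied only to a small final table, or on an event of probability $M^{-\omega(1)}$. The constant $c$ is small, and we make no claim that the algorithm is practical.
\item[(d)] The statement one would most like is expected time $O(M)$ for all marginals. We do not prove this. Our bound omits typical tables with very large entries, and marginals in which one row or column holds more than a $(\log M)^{-1/c}$ fraction of the total.
\end{itemize}
\end{remark}

We build the table by successive subtractions from the marginals. The probabilities required are ratios of numbers of tables, and we never compute them. The typical table predicts them with a small relative error, so almost every random decision can be made from the prediction alone. In the remaining cases it suffices to have a bounded unbiased estimator of the error, and we obtain one recursively.

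The difficulty is that the obvious recursion for the errors amplifies them once the table is moderately dense. Our main new ingredient is a pair of exact identities (Lemma~\ref{lem:id}). They express each error as a small known term plus a \emph{nonnegative} combination of other errors, and their total weight is contracting at every density allowed by~\eqref{eq:hyp}. The same identities prove that the errors are small and show how to estimate them.

Several other ingredients have precedents. The subtraction step is the device of Nijenhuis and Wilf~\cite{NW} for random partitions. Lazy recursive sampling with subcritical branching is due to Anand and Jerrum~\cite{AJ}, and a recursive correction of approximate marginals is used for spin systems in~\cite{Tree}. Our coins are simple Bernoulli factories~\cite{NP}, and one of them is close to the reciprocal rejection of~\cite{RW}. Contracting recursions for ratios of counts appear in the enumeration work of Liebenau and Wormald~\cite{LW}. The coefficients in our identities are chosen in the spirit of Stein's method. Resorting to exhaustive computation with tiny probability is also a feature of~\cite{AGW}.

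\section{Overview}\label{sec:over}

We call rows and columns \emph{lines}. For an integer vector $v=(s,t)$, let $T(v)$ be the number of tables with marginals $v$. It is positive exactly when $v\ge0$ and the two totals agree. Let $e_i$ and $f_j$ be the unit vectors of row $i$ and column $j$, and put $g_{ij}=e_i+f_j$. There are $T(v-rg_{ij})$ tables $X$ with $X_{ij}\ge r$. Summing the entries of a line therefore gives
\begin{equation}\label{eq:rec}
s_iT(v)=\sum_j\sum_{r\ge1}T(v-rg_{ij}),\qquad
t_jT(v)=\sum_i\sum_{r\ge1}T(v-rg_{ij}).
\end{equation}
A \emph{step} in a row $i$ with $s_i>0$ draws $(j,r)$ with probability
\begin{equation}\label{eq:step}
\frac{T(v-rg_{ij})}{s_iT(v)},
\end{equation}
adds $r$ to cell $(i,j)$ of the output, and replaces $v$ by $v-rg_{ij}$. If the rest of the table is then generated uniformly, a given table $X$ arises with probability $\sum_jX_{ij}/(s_iT(v))=1/T(v)$. By induction, \emph{any adaptively chosen sequence of steps in rows or columns, followed by \Slow, yields a uniform table}.

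Put
\[
B=\lceil (M/\Delta)^c\rceil,\qquad \eps=B^{-d},\qquad \theta=\frac1{10B},
\]
where $d$ is a large integer constant. We write $\Os(f)$ for a quantity of absolute value at most $B^Cf$, where $C$ is an absolute constant that depends on neither $d$ nor $c$. We first choose $d$ so large that every $\Os(\sqrt\eps)$ below is negligible compared with $\theta^4$. We then choose $c$ so small that $\Delta/M\le\eps^7$, and that every quantity written $\eps^{-O(1)}$ is at most $M$. If $B$ is less than $\log M$, or less than a sufficiently large constant, \TG\ simply calls \Slow. Under~\eqref{eq:hyp} this happens only for bounded $M$.

Lines with sum zero are discarded between phases. Marginals $v$ with total $N$ and largest component $\Delta(v)$ are \emph{admissible} if
\[
N\ge\eps^{-20},\qquad \Delta(v)\le\eps^6N,
\]
and $v$ passes a numerical test described in Section~\ref{sec:par}. The test is passed whenever $\zeta(v)\le2B$.

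\medskip
\noindent\textbf{procedure} \TG$(s,t)$. Repeat the following \emph{phase}.
\begin{enumerate}
\item If the current marginals $v$ are not admissible, finish with \Slow$(v)$.
\item Transposing if necessary, assume $s_{\max}\le t_{\max}$. If there are now $m'$ rows, choose a uniformly random set $I$ of $\lfloor\eps m'/2\rfloor$ of them. If $\sum_{i\in I}s_i>\eps N$, finish with \Slow$(v)$.
\item For each $i\in I$, perform steps in row $i$ until its sum is zero.
\end{enumerate}

The main work is to implement the steps.

\begin{prop}\label{prop:step}
Let $v^0$ be admissible with total $N$. After preprocessing in time $\eps^{-O(1)}$, a step can be performed at any marginals $v\le v^0$ with total at least $(1-\eps)N$, in expected time $O(\E r)$. Moreover, a uniform table $X$ with marginals $v^0$ satisfies $\pr(X_{ij}\ge r)\le(1-\theta)^r$ for all $i,j,r$.
\end{prop}

Section~\ref{sec:par} defines the predictions, and Section~\ref{sec:err} derives the identities for their errors. The procedures that perform a step are given in Section~\ref{sec:proc} and analysed in Section~\ref{sec:time}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The lemmas that concern only typical tables and concentration are proved in the Appendix.

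\section{Parameter set-up}\label{sec:par}

Fix the marginals $v^0=(s^0,t^0)$ at the start of a phase, with total $N\ge\eps^{-20}$ and $\Delta(v^0)\le\eps^6N$. The proofs of Lemmas~\ref{lem:stab}--\ref{lem:mu} are in Appendix A1.

\medskip\noindent\emph{Classes and the test.}
Define a grid of integers by $u_0=0$ and $u_{k+1}=u_k+\max\{1,\lfloor\eps u_k\rfloor\}$. For an integer $u\ge0$, let $\hat u$ be the least grid point that is at least $u$, so $\hat u\le(1+\eps)u$. Rows with the same value of $\hat s_i^0$ form a \emph{class}, and likewise for columns. There are $O(B/\eps)$ classes. Let $\bar v$ be obtained from $v^0$ by replacing each line sum by the average over its class.

The test computes $\zeta(\bar v)$ to within $1$, and is passed if the result is at most $3B$. By the next lemma with $\rho=\eps$, it is passed whenever $\zeta(v^0)\le2B$.

\begin{lemma}\label{lem:stab}
Let $Z$ have the form~\eqref{eq:typ}, with entries at most $3B$. Let $v$ be positive real marginals, each within a factor $1\pm\rho$ of the corresponding line sum of $Z$, where $0<\rho=\Os(\eps)$. Then $\zeta(v)\le\max_{i,j} z_{ij}+\Os(\sqrt\rho)$.
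\end{lemma}

\noindent\emph{Choice of $x$ and $y$.}
We predict that $T(v-g_{ij})/T(v)$ is close to $x(s_i)y(t_j)$. It is important that $x$ and $y$ are functions of the \emph{current} line sums. The prediction then stays valid even if a line loses all of its sum. Put
\[
z(u,u')=\frac{x(u)y(u')}{1-x(u)y(u')} .
\]

\begin{lemma}\label{lem:model}
Given the sizes and totals of the classes, the test takes time $\eps^{-O(1)}$. If it is passed, then in the same time we can compute nondecreasing functions $x$ on $\{0,\dots,s^0_{\max}+1\}$ and $y$ on $\{0,\dots,t^0_{\max}\}$ with the following properties. Their values at $u$ depend only on $\hat u$ and have $O(\log M)$ bits. Throughout their domains,
\begin{itemize}
\item[(i)] $x(u)y(u')\le1-2\theta$, \quad $\theta u\le x(u)\le2u$, \quad and \quad $\theta u/N\le y(u)=\Os(u/N)$;
\item[(ii)] for $u'\le u$, both $x(u)-x(u')$ and $N(y(u)-y(u'))$ are $\Os(u-u'+\eps u)$;
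\item[(iii)] $\sum_jy(t^0_j)=1+\Os(\eps)$, and both $\sum_jz(u,t^0_j)$ and $\sum_iz(s^0_i,u)$ equal $u(1+\Os(\eps))$.
\end{itemize}
\end{lemma}

From now on $v^0$ is admissible. We set $x(u)=y(u)=0$ for $u<0$. The predicted mean of a cell whose lines have sums $u$ and $u'$ is
\[
\mu(u,u')=\sum_{r\ge1}\ \prod_{l=0}^{r-1}x(u-l)\,y(u'-l).
\]

\noindent\emph{States.}
A \emph{state} is an integer vector $w=(s,t)$ with $0\le w\le v^0$. Its \emph{depth} is $\|v^0-w\|_1$. Put
\[
h_i=\eps\hat s^0_i+s^0_i-s_i,\qquad h'_j=\eps\hat t^0_j+t^0_j-t_j .
\]
At depth at most $10\eps N$, both $\sum_i h_i$ and $\sum_j h'_j$ are $O(\eps N)$.

\begin{lemma}\label{lem:mu}
For every state, and for $u$ in the relevant domain,
\begin{gather*}
\mu(u,t_j)=z(u,t^0_j)+\Os(uh'_j/N),\qquad
\mu(s_i,u)=z(s^0_i,u)+\Os(uh_i/N),\\
y(t_j)=y(t^0_j)+\Os(h'_j/N).
\end{gather*}
Consequently, at depth at most $10\eps N$,
\begin{equation}\label{eq:sums}
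\sum_jy(t_j)=1+\Os(\eps),\qquad \sum_j\mu(u,t_j)=u(1+\Os(\eps)),\qquad \sum_i\mu(s_i,u)=u(1+\Os(\eps)).
\end{equation}
\end{lemma}

\section{Identities for the errors}\label{sec:err}

Call a state $w=(s,t)$ \emph{open} if $\sum t_j=1+\sum s_i$. For such a vector put
\[
F(w)=\sum_jT(w-f_j).
\]
This counts the tables that have one additional row, of sum $1$. It is positive for every open state, and we read it as zero if $w$ has a negative component. Define the \emph{errors} $a_i(w)$ and $b_j(w)$ by
\begin{equation}\label{eq:ab}
\frac{T(w+e_i)}{F(w)}=\frac{1+a_i(w)}{x(s_i+1)},\qquad
\frac{T(w-f_j)}{F(w)}=y(t_j)\,(1+b_j(w)),
\end{equation}
with $b_j(w)=0$ if $t_j=0$. The purpose of the additional row is the exact relation
\begin{equation}\label{eq:ground}
\sum_jy(t_j)(1+b_j(w))=1 .
\end{equation}
When $i$ and $j$ are understood, write $w_r=w-rg_{ij}$ and $P_{ijr}=F(w_r)/F(w)$. Applying~\eqref{eq:rec} to each term of $F(w)$ gives
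\begin{equation}\label{eq:P}
\sum_{j}\sum_{r\ge1}P_{ijr}=s_i,\qquad
\sum_{i}\sum_{r\ge1}P_{ijr}=t_j-y(t_j)(1+b_j(w)).
\end{equation}
In the sums below, terms with $P_{ijr}=0$ are omitted.

\begin{lemma}\label{lem:id}
Let $w$ be an open state of depth at most $10\eps N$.

\smallskip\noindent{\rm(a)} Fix a row $i$, and put $\sigma=s_i+1$ and
\begin{gather*}
\psi_j=\mu(\sigma,t_j)-(1-\theta)\mu(s_i,t_j)-\theta x(\sigma)y(t_j),\\
\rho=\frac1\sigma\Big((1-\theta)s_i+\theta x(\sigma)+\sum_j\psi_j\Big)-1 .
\end{gather*}
Then $\psi_j\ge0$ and $\rho=\Os(\eps)$, and there are $c_{jr}\in[0,1]$ such that
\begin{equation}\label{eq:row}
a_i(w)=\rho+\frac{1-\theta}{\sigma}\sum_{j}\sum_{r\ge1}P_{ijr}\big[(1-c_{jr})a_i(w_r)+c_{jr}b_j(w_r)\big]+\frac1\sigma\sum_j\psi_jb_j(w).
\end{equation}
The coefficients of the errors on the right sum to at most $1-\theta^2+\Os(\eps)$.

\smallskip\noindent{\rm(b)} Fix a column $j$ with $\tau=t_j\ge1$, and put
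\[
\rho'=\frac{\tau-1+\sum_i\big[(1+\theta)\mu(s_i,\tau)-\mu(s_i,\tau-1)\big]}{(1+\theta)\tau}+\frac{y(\tau)}{\tau}-1 .
\]
Then $\rho'=\Os(\eps)$, and there are $c'_{ir}\in[\theta/2,1]$ such that
\begin{equation}\label{eq:col}
b_j(w)=-\rho'-\rho'b_j(w)+\frac1\tau\sum_{i}\sum_{r\ge1}P_{ijr}\big[(1-c'_{ir})b_j(w_r)+c'_{ir}a_i(w_r)\big].
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\rho$ and $\rho'$ follow from~\eqref{eq:sums}. For the identities, note that $w_r+e_i=w_{r-1}-f_j$. The number of tables with these marginals can thus be expressed through either $a_i(w_r)$ or $b_j(w_{r-1})$. We mix the two expressions so that the constant part of the coefficient of $P_{ijr}$ is the same for every term with $r\ge1$. That part can then be summed exactly by~\eqref{eq:P}.

(a) For each $j$, put $\lambda_{j\sigma}=1$ and, for $r=s_i,\dots,1$,
\begin{equation}\label{eq:lam}
\lambda_{jr}=1-(1-\theta)\frac{x(\sigma-r)}{x(\sigma)}+x(\sigma-r)\,y(t_j-r)\,\lambda_{j,r+1}.
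\end{equation}
Since $x$ is nondecreasing and $x(\sigma)y(t_j-r)\le1-\theta$, downward induction gives $\theta\le\lambda_{jr}\le1$. Unrolling~\eqref{eq:lam}, and using $x(0)=0$, gives
\[
x(\sigma)y(t_j)\lambda_{j1}=\mu(\sigma,t_j)-(1-\theta)\mu(s_i,t_j).
\]
Hence $\psi_j=x(\sigma)y(t_j)(\lambda_{j1}-\theta)\ge0$.

Let $A_{jr}=T(w_r+e_i)/F(w)$. By~\eqref{eq:rec} at $w+e_i$,
\[
\frac{\sigma(1+a_i(w))}{x(\sigma)}=\sum_j\sum_{r=1}^{\sigma}A_{jr}.
\]
By~\eqref{eq:ab},
\begin{align*}
A_{jr}&=P_{ijr}\,(1+a_i(w_r))/x(\sigma-r)&&(1\le r\le s_i),\\
A_{jr}&=P_{ij,r-1}\,y(t_j-r+1)\,(1+b_j(w_{r-1}))&&(1\le r\le\sigma).
\end{align*}
Use the first expression with weight $1-\lambda_{jr}$ and the second with weight $\lambda_{jr}$. For $1\le r\le s_i$, the resulting coefficient of $P_{ijr}$ is
\[
\frac{1-\lambda_{jr}}{x(\sigma-r)}(1+a_i(w_r))+\lambda_{j,r+1}\,y(t_j-r)(1+b_j(w_r)).
\]
Its two weights are nonnegative, and by~\eqref{eq:lam} their sum is $(1-\theta)/x(\sigma)$. Put
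\[
c_{jr}=\frac{x(\sigma)\,y(t_j-r)\,\lambda_{j,r+1}}{1-\theta}\in[0,1].
\]
Multiplying by $x(\sigma)$ and using~\eqref{eq:P}, we obtain
\begin{align*}
\sigma(1+a_i(w))={}&(1-\theta)s_i+(1-\theta)\sum_{j}\sum_{r\ge1}P_{ijr}\big[(1-c_{jr})a_i(w_r)+c_{jr}b_j(w_r)\big]\\
&+\sum_jx(\sigma)y(t_j)\lambda_{j1}(1+b_j(w)).
\end{align*}
By~\eqref{eq:ground}, the last sum is $\theta x(\sigma)+\sum_j\psi_j(1+b_j(w))$. This proves~\eqref{eq:row}. The coefficients sum to $1+\rho-\theta x(\sigma)/\sigma$, and $x(\sigma)\ge\theta\sigma$.

(b) For each $i$, put $\lambda'_{i,s_i}=0$ and, for $r=s_i,\dots,1$,
\begin{equation}\label{eq:lamp}
\lambda'_{i,r-1}=x(s_i-r+1)\big[(1+\theta)y(\tau)-(1-\lambda'_{ir})\,y(\tau-r)\big].
\end{equation}
Downward induction gives $0\le\lambda'_{ir}\le(1+\theta)(1-2\theta)\le1$. Unrolling gives
\[
\lambda'_{i0}=(1+\theta)\mu(s_i,\tau)-\mu(s_i,\tau-1).
\]
Let $C_{ir}=T(w_r-f_j)/F(w)$. The value $C_{i0}=y(\tau)(1+b_j(w))$ does not depend on $i$, and we call it $C_0$. By~\eqref{eq:rec} at $w-f_j$, we have $(\tau-1)C_0=\sum_i\sum_{r=1}^{s_i}C_{ir}$. Therefore
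\[
\Big(\tau-1+\sum_i\lambda'_{i0}\Big)C_0=\sum_i\sum_{r=1}^{s_i}\big[(1-\lambda'_{ir})C_{ir}+\lambda'_{i,r-1}C_{i,r-1}\big].
\]
For $1\le r\le s_i$,
\[
C_{ir}=P_{ijr}\,y(\tau-r)(1+b_j(w_r)),\qquad C_{i,r-1}=P_{ijr}\,\frac{1+a_i(w_r)}{x(s_i-r+1)} .
\]
By~\eqref{eq:lamp}, the bracket is then $(1+\theta)y(\tau)P_{ijr}[1+(1-c'_{ir})b_j(w_r)+c'_{ir}a_i(w_r)]$, where
\[
c'_{ir}=1-\frac{(1-\lambda'_{ir})\,y(\tau-r)}{(1+\theta)y(\tau)}\in\Big[\frac{\theta}{1+\theta},1\Big].
\]
Divide by $(1+\theta)\tau y(\tau)$ and use~\eqref{eq:P}. This shows that $(1+\rho')(1+b_j(w))$ equals $1$ plus the last term of~\eqref{eq:col}, as required.
\end{proof}

These identities need no prior information about the distribution of a random table. They give the following bound at once. Put $\kappa=\theta^3/5$.

\begin{lemma}\label{lem:small}
At every open state of depth at most $8\eps N$, all errors are $\Os(\eps)$.
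\end{lemma}

\begin{proof}
Let $D_k$ be the maximum of $|a_i(w)|/(1-\theta^2/2)$ and $|b_j(w)|$ over all lines and all open states of depth at most $10\eps N-2k\Delta(v^0)$. Both ratios in~\eqref{eq:ab} are at most $1$. For the first, this holds because every table counted by $T(w+e_i)$ has a positive entry in row $i$. So $D_0\le M^2$ by Lemma~\ref{lem:model}(i).

If $P_{ijr}>0$, then $r\le\Delta(v^0)$. Thus, for a state counted in $D_{k+1}$, identities~\eqref{eq:row} and~\eqref{eq:col} give respectively
\begin{align*}
|a_i(w)|&\le\Os(\eps)+(1-\theta^2+\Os(\eps))D_k,\\
|b_j(w)|&\le\Os(\eps)(1+D_k)+(1-\theta^3/4)D_k .
\end{align*}
The second line uses $c'_{ir}\ge\theta/2$. Hence $D_{k+1}\le(1-\kappa)D_k+\Os(\eps)$. Take $k=\eps^{-5}$. Then $2k\Delta(v^0)\le2\eps N$, and $(1-\kappa)^kM^2\le\eps$ because $\log M\le B$.
\end{proof}

\section{Procedures \Coin, \Trial\ and \Est}\label{sec:proc}

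\noindent\emph{Data structures.}
We keep the members of each class in an array, which is updated only at the end of a phase. We also keep two stacks, listing the units removed from rows and from columns since the phase began. A recursive call pushes the units that it removes and pops them on return.

The preprocessing tabulates the weights below that depend only on grid points, together with their sums over all rows or all columns. They are rounded to $O(\log M)$ bits with relative error at most $M^{-3}$, which the bounds in Lemma~\ref{lem:mu} absorb. Alias tables~\cite{Wal} then let us choose a line with probability proportional to any such weight in constant time. Using the stacks as well, we can choose a column with probability proportional to $h'_j$, and a row with probability proportional to $h_i$.

\medskip\noindent\emph{Estimating $\rho$ and $\rho'$.}
Suppose that $\phi_j=\Os(h'_j/N)$ for all $j$. Choose $j$ with probability $h'_j/\sum_kh'_k$, and divide $\phi_j$ by this probability. The result is an unbiased estimator of $\sum_j\phi_j$ that is always $\Os(\eps)$. The same works for rows.

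In Lemma~\ref{lem:id}(a), let $\psi^0_j$ be the tabulated value of
\[
z(\sigma,t^0_j)-(1-\theta)z(s_i,t^0_j)-\theta x(\sigma)y(t^0_j)\ \ge\ 0 .
\]
By Lemma~\ref{lem:mu}, $(\psi_j-\psi^0_j)/\sigma=\Os(h'_j/N)$. So $\rho$ is a known number of size $\Os(\eps)$ plus a sum of the kind just treated. The same holds for $\rho'$, on replacing $\mu(s_i,\cdot)$ by the tabulated $z(s^0_i,\cdot)$. Thus $\rho$ and $\rho'$ have unbiased estimators that are always $\Os(\eps)$.

\medskip\noindent\emph{Choice of $\eta$.}
Put $\eta=B^{C_1}\eps$ and $\eta'=(1-\theta^2/2)\eta$. The absolute constant $C_1$ is chosen so that these two estimators, and the errors in Lemma~\ref{lem:small}, are at most $\kappa\eta'/2$ in absolute value. Procedure \Est\ will return random signs with
\begin{equation}\label{eq:est}
\E\,\Est(w,i)=a_i(w)/\eta',\qquad \E\,\Est(w,j)=b_j(w)/\eta ,
\end{equation}
for a row $i$ and a column $j$. All calls use fresh randomness. Any number in $[-1,1]$ can be replaced by a random sign with that mean, and we do so without comment. In particular, $\Est(w,i)$ also provides a sign with mean $a_i(w)/\eta$.

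\medskip\noindent\textbf{Procedure \Coin.}
Let $s_i,t_j\ge1$. For an open state $w=(s,t)$, and for a state $v=(s,t)$ with equal totals, \eqref{eq:ab} gives respectively
\begin{equation}\label{eq:ratio}
\begin{aligned}
\frac{F(w-g_{ij})}{F(w)}&=x(s_i)y(t_j)\,\frac{1+b_j(w)}{1+a_i(w-g_{ij})},\\[2pt]
\frac{T(v-g_{ij})}{T(v)}&=x(s_i)y(t_j)\,\frac{1+b_j(v-e_i)}{1+a_i(v-e_i)} .
\end{aligned}
\end{equation}
Write either ratio as $p=x(s_i)y(t_j)(1+b)/(1+a)$, and let $p_0=(1-\eta)/(1+\eta)$. Given $q\ge x(s_i)y(t_j)/p_0$, procedure \Coin\ succeeds if all three of the following independent tests succeed.
\begin{enumerate}
\item Succeed with probability $x(s_i)y(t_j)/(p_0q)$.
\item Succeed with probability $p_0$. Otherwise draw a sign with mean $b/\eta$, and succeed if it is positive.
\item Succeed with probability $p_0$. Otherwise draw a sign with mean $a/\eta$. Fail if it is positive, and repeat this test if it is negative.
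\end{enumerate}
The second test succeeds with probability $(1+b)/(1+\eta)$, and the third with probability $(1-\eta)/(1+a)$. So \Coin\ succeeds with probability $p/q$. It makes $O(\eta)$ calls to \Est\ in expectation, whatever those calls return.

\medskip\noindent\textbf{Procedure \Trial.}
We describe a trial in a row $i$ with $s_i\ge1$, at an open state $w$. For each column, let $q_j$ be $x(s_i)y(t^0_j)/p_0$, rounded up so that $q_j/(1-q_j)$ is a tabulated weight. Then $q_j\le1-\theta$, and Lemma~\ref{lem:model}(iii) gives
\[
Q:=\sum_j\frac{q_j}{1-q_j}=s_i(1+\Os(\eps)).
\]
Choose $j$ with probability $q_j/((1-q_j)Q)$, and then $r\ge1$ with probability $(1-q_j)q_j^{r-1}$. If $r>\min\{s_i,t_j\}$, fail. Otherwise run \Coin, with $q=q_j$, at each of $w_0,\dots,w_{r-1}$. Return $(j,r)$ if all runs succeed, and fail if not.

The ratios telescope, so $(j,r)$ is returned with probability $P_{ijr}/Q$. A trial in a column $j$ is symmetric. It returns $(i,r)$ with probability $P_{ijr}/Q$, where now $Q=t_j(1+\Os(\eps))$. At a state $v$ with equal totals, the same procedure in row $i$ returns $(j,r)$ with probability $T(v-rg_{ij})/(QT(v))$.

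\medskip\noindent\textbf{Procedure \Est.}
If $w$ has depth greater than $6\eps N$, compute the right side of~\eqref{eq:est} exactly and return it. For a column with $t_j=0$, return $0$. Otherwise select one of the following cases, with probability equal to its weight. With the remaining probability, return $0$.

For a row $i$, the cases correspond to the terms of~\eqref{eq:row}.
\begin{itemize}
\item[(R1)] Weight $\kappa/2$. Return the estimator of $\rho$ divided by $\kappa\eta'/2$.
\item[(R2)] Weight $(1-\theta)Q\eta/(\sigma\eta')$, or $0$ if $s_i=0$. Run \Trial\ in row $i$, and return $0$ if it fails. If it gives $(j,r)$, return $\Est(w_r,j)$ with probability $c_{jr}$, and $(\eta'/\eta)\Est(w_r,i)$ otherwise.
\item[(R3)] Weight $\eta\sum_j\psi^0_j/(\sigma\eta')$. Choose $j$ with probability proportional to $\psi^0_j$, and return $\Est(w,j)$.
\item[(R4)] Weight $W=\Os(\eps)$. Choose $j$ with probability $p_j$ proportional to $h'_j$, and return
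\[
\frac{\eta(\psi_j-\psi^0_j)}{\sigma\eta'p_jW}\,\Est(w,j).
\]
Here $W$ is chosen so that the multiplier always lies in $[-1,1]$.
\end{itemize}
For a column $j$, the cases correspond to the terms of~\eqref{eq:col}.
\begin{itemize}
\item[(C1)] Weight $\kappa/2$. Return the estimator of $-\rho'$ divided by $\kappa\eta/2$.
\item[(C2)] Weight $\eta$. Return the estimator of $-\rho'$, divided by $\eta$, times $\Est(w,j)$.
\item[(C3)] Weight $(1-\theta^3/4)Q/\tau$. Run \Trial\ in column $j$, and return $0$ if it fails. If it gives $(i,r)$, return $\Est(w_r,j)$, $\Est(w_r,i)$ or $0$. The first two have respective probabilities
\[
\frac{1-c'_{ir}}{1-\theta^3/4}\qquad\text{and}\qquad\frac{c'_{ir}\,\eta'/\eta}{1-\theta^3/4}.
\]
These sum to at most $1$, because $c'_{ir}\ge\theta/2$.
\end{itemize}
By Lemma~\ref{lem:id}(a), the weights of (R2)--(R4) sum to at most
\[
\frac{1-\theta^2+\Os(\eps)}{1-\theta^2/2}\le1-\kappa .
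\]
The weights of (C2) and (C3) sum to at most $1-\theta^3/4+\Os(\eps)\le1-\kappa$. So the procedure is well defined. Starting from depth at most $6\eps N$, it only visits states of depth at most $6\eps N+2\Delta(v^0)\le8\eps N$, where Lemma~\ref{lem:small} applies.

\section{Uniformity and time complexity of a step}\label{sec:time}

\begin{lemma}\label{lem:est}
At an open state of depth at most $3\eps N$, procedure \Est\ terminates almost surely, satisfies~\eqref{eq:est}, and has expected running time $\Os(1)$.
\end{lemma}

\begin{proof}
Put $\nu=\kappa\theta/100$, and give a call at depth $D$ the mass $e^{\nu D}$. Consider the calls made directly by a call at depth $D\le6\eps N$. Let $r$ be the length proposed in its trial, with $r=0$ if there is no trial. Then $\pr(r>k)\le(1-\theta)^k$, and all these calls are at depth at most $D+2r$.

At most one call is made outside \Trial, and it is made with probability at most $1-\kappa$. Given $r$, the expected number made inside \Trial\ is $O(\eta r)$. So the expected total mass of these calls, divided by $e^{\nu D}$, is at most
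\[
1-\kappa+\E(e^{2\nu r}-1)+O(\eta)\,\E(re^{2\nu r})\le1-\kappa+8\nu/\theta+O(\eta/\theta)\le1-\kappa/2 .
\]
This holds whatever values the calls return. The expected mass of the $k$th generation is therefore at most $(1-\kappa/2)^k$ times the mass of the root.

Depth never decreases along the recursion. Hence the expected total number of calls is at most $2/\kappa$, and the procedure terminates almost surely. Also, the expected number of calls at depth greater than $6\eps N$ is at most $(2/\kappa)e^{-3\nu\eps N}$.

For correctness, replace the calls of generation $k$ by independent signs that satisfy~\eqref{eq:est}. By~\eqref{eq:row}, \eqref{eq:col} and induction on the generation, the root then satisfies~\eqref{eq:est}. The modified procedure differs from \Est\ with probability at most $(1-\kappa/2)^k$. Now let $k\to\infty$. (This is the local correctness argument of Huber~\cite{Hub}.)

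It remains to bound the cost of a call. The numbers $\mu$, $\lambda$ and $\lambda'$ are given by series whose $r$th terms are $O((1-2\theta)^{r-1})$. Thus every probability used at depth at most $6\eps N$ can be approximated to $k$ bits in time $(Bk)^{O(1)}$. We compare it with a uniform real number whose digits are drawn as needed. Each random decision is then exact and takes expected time $\Os(1)$. Since $\E r\le1/\theta$, such a call costs $\Os(1)$ in expectation, excluding its descendants.

For the exact computation, note that $T(s,t)$ depends only on the two partitions formed by the components of $s$ and $t$. There are $e^{O(\sqrt N)}$ pairs of partitions of integers up to $N$. So~\eqref{eq:rec} evaluates all the required counts in time $M^{O(1)}e^{O(\sqrt N)}$. Since $N\ge\eps^{-20}$ and $\log M\le B$, the quantity $\nu\eps N$ exceeds any constant multiple of $\sqrt N+\log M$. The exact computations therefore contribute $O(1)$ to the expected time.
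\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Repeat \Trial\ at $v$ until it succeeds. The result has distribution~\eqref{eq:step}. The depth of $v$ is at most $2\eps N$, so each call to \Est\ made by these trials is at depth at most $3\eps N$. By Lemma~\ref{lem:est}, a run of \Coin\ takes expected time $O(1)+\Os(\eta)=O(1)$. A trial that proposes length $r$ therefore takes expected time $O(r)$.

A trial fails with probability $1-s_i/Q=\Os(\eps)$, and the proposed length has second moment $\Os(1)$. By the Cauchy--Schwarz inequality, the failed trials have expected total length $\Os(\sqrt\eps)$. This gives the time bound.

Finally, \eqref{eq:ratio} and Lemma~\ref{lem:small} show that
\[
T(v^0-(r+1)g_{ij})\le(1-\theta)\,T(v^0-rg_{ij})\qquad\text{for all }r\ge0,
\]
which is the tail bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:step}, every step has exactly the distribution~\eqref{eq:step}. So the output is uniform for all marginals, as explained in Section~\ref{sec:over}. For the running time we need the marginals to remain admissible. The next lemma is proved in Appendix A2.

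\begin{lemma}\label{lem:phase}
Suppose that a phase starts from admissible marginals $v$ with total $N$ and $\zeta(v)\le2B$. With probability $1-M^{-\omega(1)}$, it does not call \Slow, and it ends at marginals $v'$ with total $N'$ such that
\[
N'\le(1-\eps/4)N,\qquad
\zeta(v')\le\zeta(v)+\Os(\eps^{3/2}),\qquad
\frac{\Delta(v')}{N'}\le\frac{\Delta(v)}N+\Os(\eps^9).
\]
\end{lemma}

Assume~\eqref{eq:hyp}. Initially $\zeta\le B$ and $\Delta/M\le\eps^7$. As long as the conclusion of Lemma~\ref{lem:phase} holds, there are at most $O(B/\eps)$ phases. Over that many phases, $\zeta$ increases by $\Os(\sqrt\eps)$ and $\Delta(v)/N$ increases by $\Os(\eps^8)$. So, with probability $1-M^{-\omega(1)}$, the marginals stay admissible until $N<\eps^{-20}$. On this event, all the preprocessing and the final call to \Slow\ together take expected time $\eps^{-O(1)}\le M$. On the complementary event they take expected time $M^{O(1)}$, by Theorem~\ref{thm:slow}, and so contribute $o(1)$.

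The lengths $r$ of all steps sum to at most $M$. By Proposition~\ref{prop:step}, the steps take expected total time $O(M)$. The map $u\mapsto\hat u$ is tabulated once. Choosing $I$, and updating the classes, their totals and the largest line sums, takes amortised constant time per unit removed. A radix sort merges the contributions to each cell in time $O(M)$. This proves the theorem.\qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $K=M^{c\delta}$ and $q=K/(K+1)$. For large $M$, condition~\eqref{eq:hyp} holds if $\zeta\le K$. In~\eqref{eq:typ}, let $x_1$ and $y_1$ be the largest parameters, so that $s_1=s_{\max}$ and $t_1=t_{\max}$. Since $z_{ij}/z_{i1}\le y_j/y_1$ for all $i$, we have $y_j\ge y_1t_j/t_1$. Summing row $1$ gives
\[
s_1\ge\sum_j\frac{x_1y_1t_j}{t_1-x_1y_1t_j}.
\]
Hence $\zeta\le K$ whenever
\[
\sum_j\frac{qt_j}{t_{\max}-qt_j}\ge s_{\max}.
\]
The left side is at least $qM/t_{\max}$, which settles (a). In case (b) it equals $nK$. In case (c), list the column sums in decreasing order. For $j\le n/2$ the $j$th term is $\Omega(1/(K^{-1}+j/n))$. Since $n\ge M/\Delta\ge M^\delta$, the left side is $\Omega(n\log M)$.
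\end{proof}

\section*{Appendix}

\subsection*{A1. Proofs of Lemmas~\ref{lem:stab}--\ref{lem:mu}}

Consider a typical table with total $N$ and entries at most $K$, where $K\ge1$. Scale the parameters so that $\sum_j y_j=1$. Summing $x_iy_j\le z_{ij}\le2Kx_iy_j$ over lines gives
\begin{equation}\label{eq:basic}
\frac{s_i}{2K}\le x_i\le s_i,\qquad
\frac{t_j}{2KN}\le y_j\le\frac{2Kt_j}{N},\qquad
s_{\max}t_{\max}\le4K^2N .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Write the parameters of the typical table $Z^*$ of $v$ as $x_ie^{\alpha_i}$ and $y_je^{\beta_j}$, scaled so that $\max_i\alpha_i=0$. With $u=\alpha_i+\beta_j$, the ratio $z^*_{ij}/z_{ij}$ is at least $e^u$ if $u\ge0$, and at most $e^u$ if $u\le0$. It is $1+\Os(u)$ if $0\le u\le\theta$.

Summing a row with $\alpha_i=0$ shows that some column $k$ has $\beta_k\le\rho$. Let $\delta=B^C\sqrt\rho$ for a large absolute constant $C$, and let $J=\{i:\alpha_i<-\delta\}$. In column $k$, all ratios are at most $1+\Os(\rho)$, and those in rows of $J$ are at most $1-\delta/3$. The sum of this column falls by a factor of at most $1-\rho$. So $J$ carries a fraction $\Os(\rho/\delta)$ of column $k$ of $Z$.

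Since $1\le z_{ij}/(x_iy_j)\le1+3B$, the set $J$ carries a fraction $\Os(\rho/\delta)$ of every column of $Z$. If some $\beta_j\ge2\delta$, the sum of column $j$ would grow by a factor of at least $(1-\Os(\rho/\delta))(1+\delta)$. For large $C$ this exceeds $1+\rho$, a contradiction. Thus $u\le2\delta$ in every cell, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Let $\bar x_i,\bar y_j$ be the parameters of the typical table of $\bar v=(\bar s,\bar t)$. Their logarithms minimise the convex function
\[
-\sum_i\bar s_i\alpha_i-\sum_j\bar t_j\beta_j-\sum_{i,j}\log(1-e^{\alpha_i+\beta_j}),
\]
whose critical point equations are the marginal conditions. By symmetry they are constant on classes, so there are $O(B/\eps)$ variables. Fix the scaling by setting one variable to zero. By~\eqref{eq:basic} with $K=M$, the minimiser lies in a polytope on which the variables are $O(\log M)$ and $\alpha_i+\beta_j\le-1/(4M)$. On this polytope the function is Lipschitz and strongly convex, with constants $M^{\pm O(1)}$. The ellipsoid method~\cite{GLS} therefore finds the minimiser to any fixed inverse polynomial accuracy in time $\eps^{-O(1)}$.

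Suppose the test is passed, so $\zeta(\bar v)\le4B$. Rescale so that $\sum_j\bar y_j=1$. For real $u\ge0$, define $\xi(u)$ and $\chi(u)$ by
\[
\sum_j\frac{\xi(u)\bar y_j}{1-\xi(u)\bar y_j}=u,\qquad
\sum_i\frac{\bar x_i\chi(u)}{1-\bar x_i\chi(u)}=u,
\]
with all denominators positive. These functions are increasing and concave, and they vanish at $0$. They satisfy $\xi(\bar s_i)=\bar x_i$ and $\chi(\bar t_j)=\bar y_j$. Also $\xi'\le1$ and $\chi'\le1/\sum_i\bar x_i=\Os(1/N)$. Let $x(u)$ and $y(u)$ be $\xi(\hat u)$ and $\chi(\hat u)$, computed by bisection with relative error at most $M^{-3}$. Take running maxima if necessary to keep them monotone. The bounds on the derivatives give (ii) and the upper bounds on $x(u)$ and $y(u)$ in (i).

The largest argument of $\xi$ that we use exceeds $\bar s_{\max}$ by $O(\eps s^0_{\max}+1)$, and similarly for $\chi$. By~\eqref{eq:basic} and $\Delta(v^0)\le\eps^6N$, every product $x(u)y(u')$ is thus at most
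\[
1-\frac1{4B+1}+\Os(\eps)\le1-2\theta .
\]
The denominators in the equations defining $\xi(\hat u)$ and $\chi(\hat u)$ are likewise at least $2\theta$. With $\sum_j\bar y_j=1$ and $\sum_i\bar x_i\le N$, this gives the lower bounds in (i).

Finally, $\bar t_j\le\hat t^0_j\le(1+\eps)\bar t_j$, so concavity gives $y(t^0_j)=\bar y_j(1+O(\eps))$. Similarly $x(s^0_i)=\bar x_i(1+O(\eps))$. Substituting in the defining equations gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
By Lemma~\ref{lem:model}(i), any $u,u'$ in the domains of $x,y$ satisfy $uu'=\Os(N)$. Also $u,u'\le\eps N$. Put $q_l=x(u-l)y(u'-l)$. For $l\ge1$, Lemma~\ref{lem:model} gives
\[
0\le q_0-q_l=\Os\Big(\frac{(l+\eps u)u'+(l+\eps u')u}{N}\Big)=\Os(l\eps).
\]
Hence
\[
0\le z(u,u')-\mu(u,u')\le\sum_{r\ge2}q_0^{\,r-1}\sum_{l<r}(q_0-q_l)=\Os(\eps q_0)=\Os(\eps uu'/N).
\]
Lemma~\ref{lem:model}(ii) gives $y(t^0_j)-y(t_j)=\Os(h'_j/N)$, and so $z(u,t^0_j)-z(u,t_j)=\Os(uh'_j/N)$. The argument for rows is the same. Summing and applying Lemma~\ref{lem:model}(iii) gives~\eqref{eq:sums}.
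\end{proof}

\subsection*{A2. Proof of Lemma~\ref{lem:phase}}

Let $X$ be the part of the output that is generated from the start of this phase onwards. Given $I$, it is uniform with marginals $v$, so it is independent of $I$. The phase removes exactly the rows $I$ of $X$. By Proposition~\ref{prop:step}, all entries of $X$ are at most $B^4$ with probability $1-M^{-\omega(1)}$. Fix such an $X$.

Let $\gamma$ be the fraction of the rows that lie in $I$. There are at least $\eps^{-6}$ rows, so $\eps/3\le\gamma\le\eps/2$. Bernstein's inequality holds for sampling without replacement~\cite[Theorem 4]{Hoe}. So, for fixed weights $0\le\omega_i\le\omega$ with sum $S$, with probability $1-M^{-\omega(1)}$ we have
\[
\sum_{i\notin I}\omega_i=(1-\gamma)S+O\big(B^2(\sqrt{\omega S}+\omega)\big).
\]
Let $x_i,y_j,z_{ij}$ describe the typical table of $v$, with $\sum_j y_j=1$. We apply the inequality to the weights $s_i$, to $\sum_jX_{ij}y_j/t_j$, and, for each $j$, to $X_{ij}$ and to $z_{ij}$. By~\eqref{eq:basic} and $\Delta(v)\le\eps^6N$, this gives
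\begin{align*}
N'&=(1-\gamma)N(1+\Os(\eps^3)),&
\sum_jy_jt'_j/t_j&=(1-\gamma)(1+\Os(\eps^3)),\\
t'_j&=(1-\gamma)t_j+\Os(\sqrt{t_j}),&
\sum_{i\notin I}z_{ij}&=(1-\gamma)t_j(1+\Os(\eps^3)).
\end{align*}
In particular $\eps N/4\le N-N'\le\eps N$, so \Slow\ is not called.

Since $N\ge\eps^{-20}$, we get
\[
\frac{t'_{\max}}{N'}\le\frac{t_{\max}}N(1+\Os(\eps^3))+\Os(N^{-1/2})\le\frac{\Delta(v)}N+\Os(\eps^9).
\]
Also $s_{\max}\le t_{\max}$ and~\eqref{eq:basic} give $s_{\max}=\Os(\sqrt N)$, so $s'_{\max}/N'=\Os(\eps^{10})$. This proves the bound on $\Delta(v')/N'$.

For the bound on $\zeta$, put $y'_j=y_jt'_j/((1-\gamma)t_j)$. Then $\sum_jy'_j=1+\Os(\eps^3)$, and
\[
x_i(y'_j-y_j)=\Os(s_i\sqrt{t_j}/N)=\Os(\sqrt{s_i/N})=\Os(\eps^3).
\]
Let $Z'$ be the matrix~\eqref{eq:typ} with parameters $x_i$ for $i\notin I$, and $y'_j$ for $t'_j>0$. Its entries are at most $\zeta(v)+\Os(\eps^3)$. Its $j$th column has sum
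\[
(1+\Os(\eps^3))\,\frac{y'_j}{y_j}\sum_{i\notin I}z_{ij}=t'_j(1+\Os(\eps^3)).
\]
For a row, write $q/(1-q)=q+q^2/(1-q)$ with $q=x_iy_j$ or $q=x_iy'_j$. Passing from $y$ to $y'$ changes the sum of the linear parts by $\Os(\eps^3x_i)$. It changes the sum of the other parts by $\Os(\eps^3)\sum_jx_i(y_j+y'_j)$. So row $i$ of $Z'$ has sum $s_i(1+\Os(\eps^3))$. Lemma~\ref{lem:stab} now gives $\zeta(v')\le\zeta(v)+\Os(\eps^{3/2})$.\qed

\end{document}
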